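\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cho}{\mathcal{C}}

\newcounter{example}
\newenvironment{example}
{\begin{quote}\stepcounter{example}\textsc{Example} \arabic{example}:}
{\end{quote}}
\newenvironment{proof}{\medskip\noindent\textbf{Proof:} }
{\hspace*{\fill}$\blacksquare$\par\medskip}

\begin{document}

\title{Bipolar capacities and the Choquet integral:\\
a short proof of the reduction to bi-capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bipolar capacities and bi-capacities are two ways of weighting criteria whose
scores may have either sign. Grabisch and Labreuche determined when the Choquet
integral w.r.t.\ a bipolar capacity is independent of the way ties are broken,
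and showed that it is then an integral w.r.t.\ a bi-capacity. We give a short
proof of this theorem, with no case analysis. It rests on the remark that their
condition sets a sum of two nonnegative terms equal to zero. The conclusion is
also stronger: the integral obtained is always that of Cumulative Prospect
Theory (CPT). We add a short derivation of their expression of the Choquet
integral by the M\"obius transform.
\end{abstract}

\section{Introduction}
On a bipolar scale, an alternative is a real-valued function $f$ on a finite set
$N$ of criteria, positive scores being favourable and negative ones
unfavourable. To aggregate such scores, one weights each pair $(A,B)$ made of a
set of favourable criteria and a disjoint set of unfavourable ones. A
\emph{bi-capacity} \cite{gl1} does this with one number $v(A,B)$. A
\emph{bipolar capacity}, due to Greco, Matarazzo and S\l owi\'nski \cite{gms},
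uses two numbers $\zeta^+(A,B)$ and $\zeta^-(A,B)$.

The Choquet integral w.r.t.\ a bipolar capacity, as stated in \cite{gl2}, is
computed after sorting the criteria according to $|f|$, and its value may depend
on how ties are broken. Grabisch and Labreuche \cite[Theorem~2]{gl2} proved that
it never does if and only if
\begin{equation}
\label{eq:cond}
\zeta^+(A,B)-\zeta^-(\emptyset,B)=\zeta^+(A,\emptyset)-\zeta^-(A,B)
\end{equation}
for all disjoint $A,B$. They also proved that the common value is then a
bi-capacity which determines $\zeta$ and has the same integral. Their proof is
the only one known to us. Most of it concerns sufficiency: each group of tied
criteria is cut into alternating runs of positive and negative scores, four cases
are distinguished, and the total weight of the group is shown not to depend on
the runs.

\medskip

We show that this analysis can be dropped. By monotonicity, (\ref{eq:cond})
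forces $\zeta^+(A,B)$ to depend on $A$ only, and $\zeta^-(A,B)$ on $B$ only. The
integral is then a difference of two ordinary Choquet integrals, that is, the CPT
model of Tversky and Kahneman \cite{tk}, and all the assertions follow at once.
We have not seen this consequence of (\ref{eq:cond}) noted before. The other
ingredients are known. The test which gives the necessity of (\ref{eq:cond}),
the summation by parts (\ref{eq:abel}) and the identity (\ref{eq:cpt}) are in
\cite{gl2}, and the level-set formula (\ref{eq:level}) can be found in
\cite{cfg,gr}. All four are derived again below.

\medskip

The definitions are gathered in Section~\ref{sec:prel}, and the theorem is proved
in Section~\ref{sec:main}. Section~\ref{sec:mob}, which is independent of the
theorem, treats the M\"obius expression of the integral
\cite[Proposition~3]{gl2}.

\medskip

We take $N=\{1,\ldots,n\}$ and write $f_j$ for $f(j)$, $\{f>t\}$ for
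$\{j\in N\mid f_j>t\}$, and $\wedge,\vee$ for minimum and maximum. We put
$f^+:=f\vee0$, $f^-:=(-f)\vee0$, $N^+:=\{f\geq0\}$ and $N^-:=\{f<0\}$.

\section{Preliminaries}
\label{sec:prel}

\subsection{Capacities and the Choquet integral}
A \emph{game} is a function $\nu:2^N\to\mathbb{R}$ with $\nu(\emptyset)=0$, and a
\emph{capacity} is a game which is nondecreasing for inclusion. Let $g\geq0$ be a
function on $N$, let $\tau$ be any permutation with
$g_{\tau(1)}\leq\cdots\leq g_{\tau(n)}$, and call
$T_i:=\{\tau(i),\ldots,\tau(n)\}$ its \emph{tails}, with $T_{n+1}:=\emptyset$.
The \emph{Choquet integral} \cite{cho} of $g$ is
\begin{equation}
\label{eq:cho}
\cho_\nu(g):=\int_0^\infty\nu(\{g>t\})\,dt
=\sum_{i=1}^n g_{\tau(i)}\big[\nu(T_i)-\nu(T_{i+1})\big].
\end{equation}
This classical equality holds because the brackets with $g_{\tau(i)}>t$ add up to
$\nu(\{g>t\})$.

\subsection{Bi-capacities and bipolar capacities}
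Let $\Q(N)$ be the set of pairs of disjoint subsets of $N$, and write
$(A,B)\sqsubseteq(C,D)$ when $A\subseteq C$ and $B\supseteq D$. A
\emph{bi-capacity} is a function $v:\Q(N)\to\mathbb{R}$ which is nondecreasing
for $\sqsubseteq$ and vanishes at $(\emptyset,\emptyset)$. For
$f\in\mathbb{R}^N$, the integral $\cho_v(f)$ is defined in \cite{gl2} as the
Choquet integral of $|f|$ w.r.t.\ the game $C\mapsto v(C\cap N^+,C\cap N^-)$. In
other words,
\begin{equation}
\label{eq:level}
\cho_v(f)=\int_0^\infty v(\{f>t\},\{f<-t\})\,dt.
\end{equation}
One says that $v$ is \emph{of the CPT type} if $v(A,B)=\nu_+(A)-\nu_-(B)$ for two
capacities $\nu_+,\nu_-$. In this case (\ref{eq:level}) splits into
\begin{equation}
\label{eq:cpt}
\cho_v(f)=\cho_{\nu_+}(f^+)-\cho_{\nu_-}(f^-).
\end{equation}

A \emph{bipolar capacity} is a pair $\zeta=(\zeta^+,\zeta^-)$ of functions from
$\Q(N)$ to $[0,1]$ with the following properties.
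\begin{itemize}
\item Monotonicity: $\zeta^+$ is nondecreasing and $\zeta^-$ is nonincreasing
for $\sqsubseteq$.
\item Boundary conditions: $\zeta^+(\emptyset,A)=\zeta^-(A,\emptyset)=0$ for all
$A\subseteq N$.
\item Normalization: $\zeta^+(N,\emptyset)=\zeta^-(\emptyset,N)=1$.
\end{itemize}

\section{The Choquet integral w.r.t.\ bipolar capacities}
\label{sec:main}

\subsection{Definition}
Let $f\in\mathbb{R}^N$. A permutation $\sigma$ is \emph{admissible} for $f$ if
$|f_{\sigma(1)}|\leq\cdots\leq|f_{\sigma(n)}|$. Let $A_i^+$ and $A_i^-$ be the
parts of $\{\sigma(i),\ldots,\sigma(n)\}$ on which $f>0$ and $f<0$
respectively,\footnote{In \cite{gl2} the zeros of $f$ are put in both sets. This
has no effect on Definition~\ref{def:int}: the zeros come first in $\sigma$, so
they only occur in terms with coefficient $0$.} both being empty for $i=n+1$. Put
$f_{\sigma(0)}:=0$.

\begin{definition}[{\cite[Section~3.2]{gl2}}]
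\label{def:int}
The Choquet integral of $f$ w.r.t.\ $\zeta$, computed along $\sigma$, is
$\cho_\sigma(f;\zeta):=\cho^+_\sigma(f;\zeta)-\cho^-_\sigma(f;\zeta)$, where
\[
\cho^\pm_\sigma(f;\zeta):=\sum_{i=1}^n
\big(f^\pm_{\sigma(i)}-f^\pm_{\sigma(i-1)}\big)\,\zeta^\pm(A_i^+,A_i^-).
\]
It is \emph{unambiguous} if, for every $f$, all admissible $\sigma$ give the same
value $\cho_\sigma(f;\zeta)$.
\end{definition}
Since $\zeta^\pm(\emptyset,\emptyset)=0$, summation by parts gives
\begin{equation}
\label{eq:abel}
\cho^\pm_\sigma(f;\zeta)=\sum_{i=1}^n f^\pm_{\sigma(i)}
\big[\zeta^\pm(A_i^+,A_i^-)-\zeta^\pm(A_{i+1}^+,A_{i+1}^-)\big].
\end{equation}

\begin{example}
Take $N=\{1,2\}$. Let $\zeta^+(A,B)$ be $1$ if $A\neq\emptyset$ and
$B=\emptyset$, and $0$ otherwise, and let $\zeta^-(A,B):=\zeta^+(B,A)$. Both
permutations are admissible for $f=(1,-1)$. The identity gives
$\cho_\sigma(f;\zeta)=-1$, and the transposition gives $+1$.
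\end{example}

\subsection{Reduction to a bi-capacity}
The next statement is Theorem~2 of \cite{gl2}, with two additions: assertion
(iii), and the fact that $v$ is of the CPT type.

\begin{theorem}
\label{th:main}
Let $\zeta$ be a bipolar capacity, and consider the capacities
$\nu_+(A):=\zeta^+(A,\emptyset)$ and $\nu_-(B):=\zeta^-(\emptyset,B)$. The
following are equivalent.
\begin{itemize}
\item[(i)] The Choquet integral w.r.t.\ $\zeta$ is unambiguous.
\item[(ii)] Equation (\ref{eq:cond}) holds for all $(A,B)\in\Q(N)$.
\item[(iii)] $\zeta^+(A,B)=\nu_+(A)$ and $\zeta^-(A,B)=\nu_-(B)$ for all
$(A,B)\in\Q(N)$.
\end{itemize}
When they hold, $v(A,B):=\zeta^+(A,B)-\zeta^-(\emptyset,B)$ is a bi-capacity of
the CPT type, from which $\zeta$ is recovered by
\begin{equation}
\label{eq:rec}
\zeta^+(A,B)=v(A,B)-v(\emptyset,B),\qquad
\zeta^-(A,B)=v(A,\emptyset)-v(A,B),
\end{equation}
and $\cho_\sigma(f;\zeta)=\cho_v(f)$ for every $f$ and every admissible $\sigma$.
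\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $f$ be $1$ on $A$, $-1$ on $B$ and $0$ elsewhere. Any
permutation listing the zeros first is admissible. If it goes on with $A$ and then
$B$, the sums (\ref{eq:abel}) telescope to
\[
\cho^+_\sigma(f;\zeta)=\zeta^+(A,B)-\zeta^+(\emptyset,B),\qquad
\cho^-_\sigma(f;\zeta)=\zeta^-(\emptyset,B).
\]
If it goes on with $B$ and then $A$, they telescope to
\[
\cho^+_\sigma(f;\zeta)=\zeta^+(A,\emptyset),\qquad
\cho^-_\sigma(f;\zeta)=\zeta^-(A,B)-\zeta^-(A,\emptyset).
\]
As $\zeta^+(\emptyset,B)=\zeta^-(A,\emptyset)=0$, the two values of
$\cho_\sigma(f;\zeta)$ are the two sides of (\ref{eq:cond}).

\medskip

(ii)$\Rightarrow$(iii). Equation (\ref{eq:cond}) reads
\[
\big[\zeta^+(A,\emptyset)-\zeta^+(A,B)\big]
+\big[\zeta^-(\emptyset,B)-\zeta^-(A,B)\big]=0.
\]
Since $(\emptyset,B)\sqsubseteq(A,B)\sqsubseteq(A,\emptyset)$, both brackets are
nonnegative, so both vanish.

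\medskip

(iii)$\Rightarrow$(i). For any $f$ and any admissible $\sigma$, (\ref{eq:abel})
becomes
\[
\cho^+_\sigma(f;\zeta)=\sum_{i\,:\,f_{\sigma(i)}>0}
f_{\sigma(i)}\big[\nu_+(A_i^+)-\nu_+(A_{i+1}^+)\big].
\]
This is the sum (\ref{eq:cho}) for $\cho_{\nu_+}(f^+)$. Indeed, moving the
criteria with $f_j\leq0$ to the front of $\sigma$ gives a permutation which sorts
$f^+$, and whose tails within $\{f>0\}$ are the sets $A_i^+$. In the same way
$\cho^-_\sigma(f;\zeta)=\cho_{\nu_-}(f^-)$. Neither value depends on $\sigma$.

\medskip

Finally, (iii) gives $v(A,B)=\nu_+(A)-\nu_-(B)$. This is a bi-capacity of the CPT
type which satisfies (\ref{eq:rec}), and by (\ref{eq:cpt}) its integral is
$\cho_{\nu_+}(f^+)-\cho_{\nu_-}(f^-)=\cho_\sigma(f;\zeta)$.
\end{proof}

Thus Definition~\ref{def:int} is unambiguous only within the CPT model. The same
is true of the pair $(\cho^+_\sigma,\cho^-_\sigma)$, which \cite{gl2} suggests
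keeping in place of the difference: if the pair is independent of $\sigma$ then
(i) holds, and the proof above gives the converse. This limitation is specific to
Definition~\ref{def:int}. Corrente, Figueira and Greco \cite{cfg} integrate
$\zeta^+$ and $\zeta^-$ as in (\ref{eq:level}), which makes sense for every
bipolar capacity.

\medskip

The computations of \cite{gl2} make no use of monotonicity. We point out that
the analysis of ties can be avoided in that generality too. Let $\zeta^\pm$ be
any real functions on $\Q(N)$ satisfying the boundary conditions. The proof of
(i)$\Rightarrow$(ii) is unchanged. Conversely, assume (ii) and let $v(A,B)$ be
the common value in (\ref{eq:cond}). Its two expressions give (\ref{eq:rec}), and
(\ref{eq:cho}) gives, for any admissible $\sigma$,
\[
\cho_v(f)=\sum_{i=1}^n|f_{\sigma(i)}|
\big[v(A_i^+,A_i^-)-v(A_{i+1}^+,A_{i+1}^-)\big].
\]
If $f_{\sigma(i)}>0$ then $A_i^-=A_{i+1}^-$, so by the left side of
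(\ref{eq:cond}) we may replace $v$ by $\zeta^+$ in the bracket. If
$f_{\sigma(i)}<0$ then $A_i^+=A_{i+1}^+$, so by the right side we may replace it
by $-\zeta^-$. By (\ref{eq:abel}), the sum is $\cho_\sigma(f;\zeta)$.

\section{Expression of the Choquet integral by the M\"obius transform}
\label{sec:mob}
The \emph{M\"obius transform} \cite{gl1} of a bi-capacity $v$ is the unique
function $m$ on $\Q(N)$ such that
\begin{equation}
\label{eq:mob}
v(C,D)=\sum_{(A,B)\sqsubseteq(C,D)}m(A,B),\qquad (C,D)\in\Q(N).
\end{equation}
(Fujimoto's bipolar M\"obius transform uses another order and leads to another
formula, see \cite{gl3}.) The following result is obtained in \cite{gl2} by
expanding $v$ according to (\ref{eq:mob}) and examining, case by case, the sorted
sum attached to each term. We use the same expansion inside (\ref{eq:level}),
where each term contributes the length of an interval.

\begin{proposition}[{\cite[Proposition~3]{gl2}}]
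Let a minimum over the empty set be $0$. For every bi-capacity $v$ and every
$f\in\mathbb{R}^N$,
\[
\cho_v(f)=\sum_{B\subseteq N}m(\emptyset,B)\bigwedge_{j\in B^c\cap N^-}f_j
+\sum_{\substack{(A,B)\in\Q(N)\\A\neq\emptyset}}m(A,B)
\Big[\Big(\bigwedge_{j\in(A\cup B)^c\cap N^-}f_j+\bigwedge_{j\in A}f_j\Big)
\vee0\Big].
\]
\end{proposition}

\begin{proof}
For $t\geq0$ put $L_t:=(\{f>t\},\{f<-t\})$. Fix $(A,B)\in\Q(N)$ and let
\[
b:=-\bigwedge_{j\in(A\cup B)^c\cap N^-}f_j\ \geq\ 0.
\]
We have $(A,B)\sqsubseteq L_t$ if and only if $f>t$ on $A$ and $f\geq-t$ on
$B^c$. The second inequality is automatic on $N^+$ and follows from the first on
$A$, so it may be replaced by $t\geq b$. Also,
$(A,B)\sqsubseteq(\emptyset,\emptyset)$ if and only if $A=\emptyset$.

Write the integrand of (\ref{eq:level}) as $v(L_t)-v(\emptyset,\emptyset)$ and
expand both terms by (\ref{eq:mob}). If $A=\emptyset$, the coefficient of
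$m(A,B)$ is $-1$ for $0\leq t<b$ and $0$ otherwise, so its integral is $-b$. If
$A\neq\emptyset$, it is $1$ for $b\leq t<\bigwedge_{j\in A}f_j$ and $0$
otherwise, so its integral is $(\bigwedge_{j\in A}f_j-b)\vee0$. Summing over
$(A,B)$ gives the formula.
\end{proof}

\end{document}
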